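\documentclass{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Four exponentials for almost all integers]{The $p$-adic four exponentials conjecture for almost all integers and a conjecture of Allouche and Shallit}
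\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $p$-adic four exponentials conjecture holds for almost all pairs of integers. More precisely, let $\lambda\neq 0$ be the $p$-adic logarithm of an algebraic number. Then for all but $O(X(\log\log X)^2/\log X)$ integers $b\le X$ there is no irrational $t\in\C_p$ such that $t\lambda$ and $t\log b$ are both logarithms of algebraic numbers. For almost all tuples of integers we also determine all linear relations between their logarithms whose coefficients are linear forms in logarithms. The method works over $\C$ as well. There we use it to disprove, in every base, the conjecture of Allouche and Shallit that the logarithmic densities of automatic sequences are quotients of logarithms of rational numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be one of the fields $\C$ and $\C_p$, and let $\Qb$ be the algebraic closure of $\Q$ in $K$. The logarithms of non-zero algebraic numbers\footnote{In $\C$ all determinations of the logarithm are allowed. In $\C_p$ we use Iwasawa's logarithm, for which $\log p=0$.} form a $\Q$-vector space $L\subset K$. Linear relations between its elements are completely described by the theorems of Baker \cite{Baker} and Brumer \cite{Brumer}. The simplest question on non-linear relations concerns $2\times 2$ determinants and is known as the \emph{four exponentials conjecture}.

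\begin{conjecture}\label{conj_four}
Let $\lambda_1,\lambda_2\in L$ be linearly independent over $\Q$. If $t\in K$ satisfies $t\lambda_1\in L$ and $t\lambda_2\in L$, then $t$ is rational.
\end{conjecture}

A special case already appears in the work of Alaoglu and Erd\H{o}s \cite{AE}, who asked whether $a^t$ and $b^t$ can both be rational for two distinct primes $a,b$ and a real number $t\notin\Z$. We refer to \cite{WaldSurvey} for the history of the problem. The complex case of Conjecture~\ref{conj_four} is reported to have been proved in 2026 by OpenAI, as a consequence of a result on Schanuel's conjecture (see \cite{MathWorld}). We make no use of that work and are not aware of a $p$-adic counterpart. The $p$-adic case is the first instance of the matrix coefficient conjecture of Dasgupta and Kakde \cite{DK}, which implies the conjectures of Leopoldt and of Gross and Kuz'min.

With three logarithms in place of two the statement is the \emph{six exponentials theorem}, due to Lang \cite{Lang} and Ramachandra \cite{Rama} over $\C$ and to Serre \cite{Serre} over $\C_p$. It was extended to several variables by Waldschmidt \cite{Wald81} and Emsalem \cite{Emsalem}. Roy \cite{Roy} then showed that in these results $L$ can be replaced by the space of \emph{linear forms in logarithms}
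\[
\cL:=\{\beta_0+\beta_1\lambda_1+\dots+\beta_s\lambda_s:\ s\ge0,\ \beta_i\in\Qb,\ \lambda_i\in L\},
\]
provided that $\Q$ is replaced by $\Qb$. By the six exponentials theorem a \emph{given} irrational $t$ can violate Conjecture~\ref{conj_four} only for pairs lying in a single plane. This leaves open the possibility that every pair fails, each with its own $t$. In fact, to our knowledge, the $p$-adic conjecture has not been established for any pair $(\lambda_1,\lambda_2)$, and it was not known that a pair satisfying it exists.

Our first aim is to show that almost all pairs of logarithms of integers satisfy it, even in its strong form.

\begin{theorem}\label{th_main}
Let $\lambda\in\cL$ be non-zero and let $X\ge 16$. Then all but
\[
O\left(\frac{X(\log\log X)^2}{\log X}\right)
\]
positive integers $b\le X$ have the two following properties.
\begin{itemize}
\item[{\rm (i)}] Every $t\in K$ with $t\lambda\in\cL$ and $t\log b\in\cL$ is algebraic.
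\item[{\rm (ii)}] If $\lambda\in L$, then every $t\in K$ with $t\lambda\in L$ and $t\log b\in L$ is rational.
\end{itemize}
The implied constant is absolute. In particular, it depends neither on $\lambda$ nor on $p$.
\end{theorem}

In terms of $p$-adic powers this reads as follows.

\begin{corollary}\label{co_powers}
Let $p$ be a prime and let $a>1$ be an integer with $a\equiv1\bmod 2p$. Then for almost all positive integers $b\equiv 1\bmod 2p$, in the sense of natural density, there is no irrational $t\in\Z_p$ for which $a^t$ and $b^t$ are both algebraic.
\end{corollary}

There is a similar result for longer relations. Let $\lambda_1,\dots,\lambda_d\in L$ be linearly independent. Roy's theorem shows that the solutions $(\mu_1,\dots,\mu_d)\in\cL^d$ of $\sum_i\mu_i\lambda_i=0$ form a $\Qb$-vector space of dimension at most $d(d-1)$. The trivial identities $\lambda_i\lambda_j-\lambda_j\lambda_i=0$ account for half of this bound, and the algebraic independence of logarithms predicts that there are no other solutions. We remove the factor $2$ for almost all tuples of integers.

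\begin{theorem}\label{th_tuples}
Let $d\ge2$ and $X\ge16$. Then all but $O_d(X^d(\log\log X)^2/\log X)$ tuples $(b_1,\dots,b_d)$ of positive integers up to $X$ have the following property. The numbers $\log b_i$ are linearly independent over $\Qb$, and every solution $(\mu_1,\dots,\mu_d)\in\cL^d$ of
\[
\mu_1\log b_1+\dots+\mu_d\log b_d=0
\]
is of the form $\mu_i=\sum_j c_{ij}\log b_j$ for an antisymmetric matrix $(c_{ij})$ with algebraic entries.
\end{theorem}

Both theorems are proved for $\C$ and $\C_p$ at once. In view of the work mentioned above, we claim novelty for them only over $\C_p$.

Our second aim concerns \emph{automatic sequences}, that is, sequences $a(n)$ computed by a finite automaton from the digits of $n$ in some base $k$. Cobham \cite{Cobham} proved that each letter $\alpha$ of such a sequence has a \emph{logarithmic density}
\[
\lim_{x\to\infty}\frac1{\log x}\sum_{\substack{1\le n\le x\\ a(n)=\alpha}}\frac1n .
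\]
The simplest examples give rational numbers, or values such as $\log 2/\log 3$ that come from leading digits. Allouche and Shallit \cite{AS} conjectured that a logarithmic density is always a quotient of two logarithms of rational numbers. Adamczewski, Drmota and M\"ullner \cite[Section 9.4]{ADM} recall this conjecture. They express logarithmic densities through infinite products and give an example, also considered by Bell, where its truth is unclear. Note that it is not enough to prove that such a product $P$ is transcendental, since $\log P/\log k$ could still equal $\log a/\log b$ with $b$ unrelated to $k$. Our method is able to exclude such coincidences.

\begin{theorem}\label{th_automatic}
For every $k\ge2$ there is a $k$-automatic sequence with values in $\{0,1\}$ such that the logarithmic density of the letter $1$ is not a quotient of two complex logarithms of algebraic numbers. In particular, the conjecture of Allouche and Shallit is false in every base.
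\end{theorem}

All three theorems are deduced from one structural result, Theorem~\ref{th_box}. It says that the logarithms which take part in an unexpected quadratic relation cannot contain a sumset $Y_1+Y_2+Y_3$ of three sets of large rank. Roughly speaking, sets of size $m$ would produce about $m^3$ relations over a space of dimension $O(m)$, whereas Roy's theorem allows only $O(m^2)$ independent ones. The main work is to show that enough of these relations are independent, although nothing is known about their coefficients.

We close with what is not proved here. Conjecture~\ref{conj_four} itself is not settled over $\C_p$. Theorem~\ref{th_main} shows that the least admissible $b$ is bounded by an absolute constant, but it does not single one out, and it says nothing about prime values of $b$. Likewise, the proof of Theorem~\ref{th_automatic} gives an explicit family of sequences that contains a counterexample, without telling which member it is.

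\subsection{Plan of the paper}
Section~\ref{sec_background} recalls the results on linear forms in logarithms that we use and draws two consequences. The structural result is proved in Section~\ref{sec_structure}. In Section~\ref{sec_counting} we turn it into a bound for the number of exceptional integers, from which Theorems~\ref{th_main} and~\ref{th_tuples} follow in Section~\ref{sec_relations}. Section~\ref{sec_automatic} deals with automatic sequences (Theorem~\ref{th_automatic}).

\subsection{Notation}
Unless stated otherwise, subspaces, dimensions, linear forms, linear independence and tensor products are taken over $\Qb$. The \emph{rank} of a subset of $K$ is the dimension of its span. For a subspace $A\subset K$ we let $A\cL$ denote the span of all products $a\mu$ with $a\in A$ and $\mu\in\cL$. For a positive rational number $b$, the element $\log b\in K$ is the real logarithm if $K=\C$ and Iwasawa's logarithm if $K=\C_p$. Logarithms in estimates are always real. We write $f\ll g$ or $f=O(g)$ if $\abs{f}\le Cg$, and subscripts indicate the parameters on which $C$ may depend.

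\section{Linear forms in logarithms}\label{sec_background}

The following two theorems hold both for $K=\C$ and for $K=\C_p$.

\begin{theorem}[Baker \cite{Baker}, Brumer \cite{Brumer}]\label{th_baker}
Elements of $L$ that are linearly independent over $\Q$ are linearly independent over $\Qb$.
\end{theorem}

\begin{theorem}[Roy \cite{Roy}]\label{th_roy}
Let $V$ be a $K$-subspace of $K^d$ with $V\cap\Qb^d=\{0\}$. Then
\[
\dim_{\Qb}(V\cap\cL^d)\le d\cdot\dim_K V.
\]
\end{theorem}

For the complex case see also the introduction of \cite{RW} and \cite[Chapter 11]{WaldBook}. We only need Theorem~\ref{th_roy} for hyperplanes, and it is convenient to state this case without coordinates.

\begin{definition}
Let $E\subset K$ be a subspace of finite dimension and let $\omega:\cL\otimes K\to K$ be the multiplication map, $\omega(\mu\otimes e)=\mu e$. The space of \emph{relations} over $E$ is
\[
R(E):=\{\theta\in\cL\otimes E:\ \omega(\theta)=0\}.
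\]
For $y\in K$ we also consider the subspace
\[
D_E(y):=\{\mu\in\cL:\ \mu y\in E\cL\}.
\]
\end{definition}

\begin{lemma}\label{le_support}
Let $E\subset K$ be a subspace of dimension $d$. Then $\dim R(E)\le d(d-1)$. Moreover, there is a subspace $M\subset\cL$ with
\[
\dim M\le d^3,\qquad E\cap\cL\subset M,\qquad R(E)\subset M\otimes E.
\]
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. A basis $e_1,\dots,e_d$ of $E$ identifies $R(E)$ with $V\cap\cL^d$, where $V$ is the hyperplane $e_1z_1+\dots+e_dz_d=0$. As the $e_i$ are linearly independent, we have $V\cap\Qb^d=\{0\}$, and Theorem~\ref{th_roy} gives the first claim. Let $M$ be spanned by $E\cap\cL$ and by the coordinates of the vectors in a basis of $V\cap\cL^d$. Its dimension is at most $d+d^2(d-1)\le d^3$.
\end{proof}

\begin{lemma}\label{le_sum}
Let $E\subset K$ be a subspace of dimension $d$ and let $\ell_1,\dots,\ell_s\in K$ be linearly independent modulo $E$. Then
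\[
\sum_{i=1}^s\dim D_E(\ell_i)\le(d+s)(d+s-1).
\]
\end{lemma}

\begin{proof}
Put $G=E\oplus\Qb\ell_1\oplus\dots\oplus\Qb\ell_s$. Every element of $R(G)$ can be written uniquely as $\theta+\sum_i\mu_i\otimes\ell_i$ with $\theta\in\cL\otimes E$. The linear map $R(G)\to\cL^s$ that sends this element to $(\mu_1,\dots,\mu_s)$ has an image containing $D_E(\ell_1)\times\dots\times D_E(\ell_s)$. The result follows from Lemma~\ref{le_support}.
\end{proof}

\section{A structural result for exceptional numbers}\label{sec_structure}

Let $A\subset K$ be a subspace of finite dimension. If $y\in\cL$, then $D_A(y)$ contains $A\cap\cL$ for trivial reasons. We are interested in the numbers $y$ for which it contains something else.

\begin{definition}
A number $y\in K$ is \emph{$A$-exceptional} if $D_A(y)\not\subset A$.
\end{definition}

Every $y\in A$ is $A$-exceptional, since in this case $D_A(y)=\cL$ has infinite dimension. The rest of the paper depends on the following theorem.

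\begin{theorem}\label{th_box}
For every $r\ge0$ there is an integer $n=n(r)$, independent of $K$, with the following property. Let $A\subset K$ be a subspace of dimension at most $r$, let $x\in K$, and let $Y_1,Y_2,Y_3\subset\cL$ be sets of rank at least $n$. Then $x+Y_1+Y_2+Y_3$ contains a number that is not $A$-exceptional.
\end{theorem}

The third summand plays a different role from the first two. We fix a grid coming from $Y_1$ and $Y_2$ and show that a sufficiently general translate of it can only be exceptional at the cost of many relations.

\begin{proposition}\label{pr_grid}
Let $A\subset K$ be a subspace of dimension at most $r$. Let $Z_1,Z_2\subset\cL$ be disjoint sets with $m\ge1$ elements each, such that $Z:=Z_1\cup Z_2$ is linearly independent modulo $A$. Let $E$ be the span of $A$ and $Z$, and put $d=\dim E$ and $U=Z_1+Z_2$. Then there is a subspace $F\subset\cL$ of dimension at most $(d+d^3)^3$ with the following property. If $\ell\in\cL\setminus F$ and all elements of $\ell+U$ are $A$-exceptional, then
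\[
\dim D_E(\ell)\ge m^2-2m-(r+1)m^{3/2}.
\]
\end{proposition}

We need three lemmas, for which we keep the notation of the proposition. Let $M$ be the space that Lemma~\ref{le_support} attaches to $E$. We apply that lemma a second time, to $G:=E+M$, and call the resulting space $F$. Thus
\begin{equation}\label{eq_MF}
E\cap\cL\subset M\subset F,\qquad R(E)\subset M\otimes E,\qquad R(G)\subset F\otimes G,
\end{equation}
and $\dim F\le(d+d^3)^3$. We fix $\ell\in\cL\setminus F$ and put
\[
N:=D_E(\ell),\qquad M':=M\oplus\Qb\ell.
\]

For $\mu\in N$ there exists $\theta\in\cL\otimes E$ with $\mu\ell+\omega(\theta)=0$. This tensor is unique up to an element of $R(E)\subset M\otimes E$. Hence every linear form $f$ on $E$ gives a well-defined linear map
\[
T_f:N\to\cL/M,\qquad T_f(\mu):=(\id\otimes f)(\theta)\bmod M.
\]
The first lemma shows that exceptional numbers give rise to something like common eigenvectors of these maps.

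\begin{lemma}\label{le_operators}
Let $f$ be a linear form on $E$ that vanishes on $A$.
\begin{itemize}
\item[{\rm (i)}] We have $N\cap M=E\cap\cL$, and $T_f(e)\equiv-f(e)\ell\bmod M$ for all $e\in E\cap\cL$.
\item[{\rm (ii)}] If $u\in E$ and $\mu\in D_A(\ell+u)$, then $\mu\in N$ and $T_f(\mu)\equiv f(u)\mu\bmod M$.
\end{itemize}
\end{lemma}

\begin{proof}
For $e\in E\cap\cL$ we can take $\theta=-\ell\otimes e$. This shows that $e\in N\cap M$ and gives the value of $T_f(e)$. Conversely, let $\mu\in N\cap M$ and choose $\theta\in\cL\otimes E$ with $\mu\ell+\omega(\theta)=0$. Since $\ell\in\cL$ and $\mu\in G$, we may place $\ell$ in the first factor, and \eqref{eq_MF} gives
\[
\ell\otimes\mu+\theta\in R(G)\subset F\otimes G.
\]
If $\mu\notin E$, there is a linear form $g$ on $G$ that vanishes on $E$ and satisfies $g(\mu)=1$. Applying $\id\otimes g$ we find $\ell\in F$, a contradiction. This proves (i).

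For (ii) we write $\mu(\ell+u)=\omega(\sigma)$ with $\sigma\in\cL\otimes A$ and take $\theta=\mu\otimes u-\sigma$.
\end{proof}

From now on we assume that all elements of $\ell+U$ are $A$-exceptional. For each of the $m^2$ elements $u\in U$ we choose
\[
\mu_u\in D_A(\ell+u)\setminus A.
\]
All these numbers lie in $N$. Those that belong to $M'$ need separate treatment, so we set
\[
U_0:=\{u\in U:\ \mu_u\in M'\}.
\]

\begin{lemma}\label{le_degenerate}
We have $\abs{U_0}\le m+(r+1)m^{3/2}$.
\end{lemma}

\begin{proof}
In this proof $f$ runs through the linear forms on $E$ that vanish on $A$. We first note that no $\mu_u$ lies in $M$. Otherwise Lemma~\ref{le_operators} would give $\mu_u\in E$ and
\[
-f(\mu_u)\ell\equiv T_f(\mu_u)\equiv f(u)\mu_u\equiv0\bmod M.
\]
As $\ell\notin M$, this means that $f(\mu_u)=0$ for all $f$, that is, $\mu_u\in A$. After rescaling we can therefore assume that $\mu_u\in\ell+M$ for all $u\in U_0$.

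Let $u,u'\in U_0$. Then $e:=\mu_u-\mu_{u'}$ lies in $N\cap M=E\cap\cL$. Computing $T_f(e)$ by both parts of Lemma~\ref{le_operators} we obtain
\[
-f(e)\ell\equiv(f(u)-f(u'))\ell\bmod M.
\]
Hence $e+u-u'\in A$. In other words, there is $\nu\in K$ such that $\mu_u\in\nu-u+A$ for all $u\in U_0$. Since $\mu_u(\ell+u)\in A\cL$ and $\ell+u\in\cL$, it follows that
\[
Q(u):=(\nu-u)(\ell+u)\in A\cL\qquad(u\in U_0).
\]

Now fix distinct $y,y'\in Z_1$ and let $W$ be the set of $z\in Z_2$ for which both $y+z$ and $y'+z$ lie in $U_0$. For $z,z'\in W$ we have
\[
-2(y-y')(z-z')=Q(y+z)-Q(y'+z)-Q(y+z')+Q(y'+z')\in A\cL,
\]
so that $z-z'\in D_A(y-y')$. As $y-y'\notin A$, Lemma~\ref{le_sum} with $s=1$ bounds the dimension of this space by $r(r+1)$. The elements of $W$ are linearly independent, and thus $\abs{W}\le r(r+1)+1\le(r+1)^2$.

We conclude by the double counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. For $z\in Z_2$ let $h_z$ be the number of $y\in Z_1$ with $y+z\in U_0$. By the Cauchy--Schwarz inequality,
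\[
\frac{\abs{U_0}^2}{m}-\abs{U_0}\le\sum_{z\in Z_2}h_z(h_z-1)\le(r+1)^2m^2.
\]
So $\abs{U_0}(\abs{U_0}-m)\le(r+1)^2m^3$, which implies the lemma.
\end{proof}

\begin{lemma}\label{le_independent}
There is a set $U_1\subset U\setminus U_0$ with $\abs{U_1}\ge m^2-m-\abs{U_0}$ such that the numbers $\mu_u$, $u\in U_1$, are linearly independent modulo $M'$.
\end{lemma}

\begin{proof}
For $y\in Z$ let $f_y$ be the linear form on $E$ that vanishes on $A$ and on $Z\setminus\{y\}$ and satisfies $f_y(y)=1$. Let $S_y:N\to\cL/M'$ be the reduction of $T_{f_y}$ modulo $M'$. By Lemma~\ref{le_operators}(i) all maps $S_y$ vanish on $N\cap M$, which has codimension at most one in $N\cap M'$. Hence there is $y_0\in Z$ such that
\begin{equation}\label{eq_one_for_all}
\eta\in N\cap M'\ \text{ and }\ S_{y_0}(\eta)=0\qquad\Longrightarrow\qquad S_y(\eta)=0\ \text{ for all }y\in Z.
\end{equation}
Indeed, if all $S_y$ vanish on $N\cap M'$, any $y_0$ will do. Otherwise we choose $y_0$ such that $S_{y_0}$ does not vanish on $N\cap M'$, and then its kernel in this space is $N\cap M$.

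Let $U_1$ be the set of $u\in U\setminus U_0$ with $f_{y_0}(u)=0$. The last condition removes one row or one column of the grid $U$, so $U_1$ has the required size. Suppose that
\[
\eta:=\sum_{u\in B}c_u\mu_u\in M'
\]
for a non-empty set $B\subset U_1$ and non-zero algebraic numbers $c_u$, and take $B$ minimal. Then $\abs{B}\ge2$, because $B$ does not meet $U_0$. We have $\eta\in N\cap M'$, and Lemma~\ref{le_operators}(ii) gives
\[
S_y(\eta)\equiv\sum_{u\in B}c_uf_y(u)\mu_u\bmod M'\qquad(y\in Z).
\]
This vanishes for $y=y_0$, and therefore for all $y$ by \eqref{eq_one_for_all}. Take distinct $u,u'\in B$ and $y\in Z$ with $f_y(u)=1$ and $f_y(u')=0$. We obtain a non-trivial relation modulo $M'$ that is supported on $B\setminus\{u'\}$, contradicting the minimality of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_grid}]
All $\mu_u$ lie in $N=D_E(\ell)$. By Lemmas~\ref{le_independent} and~\ref{le_degenerate},
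\[
\dim N\ge\abs{U_1}\ge m^2-2m-(r+1)m^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_box}]
We first treat the case $x=0$. Choose $m$, depending only on $r$, such that
\[
m^2-2m-(r+1)m^{3/2}\ge4(2m+r).
\]
With $d_0=2m+r$ we put $n_0(r)=2d_0+(d_0+d_0^3)^3$. Assume that the sets $Y_i$ have rank at least $n_0(r)$ and that all elements of $Y_1+Y_2+Y_3$ are $A$-exceptional.

Selecting one element at a time, we find sets $Z_1\subset Y_1$ and $Z_2\subset Y_2$ as in Proposition~\ref{pr_grid}. Let $E$, $d$ and $F$ be as in that proposition, and note that $1\le d\le d_0$. The rank of $Y_3$ is at least $d+\dim(E+F)$, so there are $\ell_1,\dots,\ell_d\in Y_3$ that are linearly independent modulo $E+F$. The proposition gives $\dim D_E(\ell_i)\ge4d$ for every $i$. Together with Lemma~\ref{le_sum} this yields
\[
4d^2\le\sum_{i=1}^d\dim D_E(\ell_i)\le2d(2d-1),
\]
which is absurd.

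For general $x$ we take $n(r)=\max(n_0(r)+1,n_0(r+1))$. Suppose first that $x=x_0+a$ with $x_0\in\cL$ and $a\in A$. Then $D_A(x+y)=D_A(x_0+y)$ for all $y$, and we apply the first case to $Y_1$, $Y_2$ and $x_0+Y_3$. This is possible because a translation lowers the rank by at most one.

Suppose now that $x\notin\cL+A$, and put $A'=A+\Qb x$. Then $A'\cap\cL=A\cap\cL$, and $D_A(x+y)\subset D_{A'}(y)$ for all $y$. By the first case some $y\in Y_1+Y_2+Y_3$ is not $A'$-exceptional. For this $y$ we have $D_A(x+y)\subset A'\cap\cL\subset A$, as required.
\end{proof}

\section{Counting exceptional integers}\label{sec_counting}

A typical integer has many prime factors, so the logarithms of a large set of integers contain many threefold sumsets. This leads to the following estimate.

\begin{proposition}\label{pr_count}
Let $A\subset K$ be a subspace of dimension at most $r$ and let $X\ge16$. Then the number of positive integers $b\le X$ such that $\log b$ is $A$-exceptional is $O_r(X(\log\log X)^2/\log X)$.
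\end{proposition}

We use a theorem of Erd\H{o}s \cite{Erdos}: a $3$-uniform hypergraph on $v$ vertices that contains no complete tripartite hypergraph with $n$ vertices in each class has $O_n(v^{3-1/n^2})$ edges. We need it for classes of different sizes.

\begin{lemma}\label{le_erdos}
Let $P_1,P_2,P_3$ be finite sets with at least $s\ge1$ elements each. If $H\subset P_1\times P_2\times P_3$ contains no product of three sets of size $n$, then
\[
\abs{H}\ll_n s^{-1/n^2}\abs{P_1}\abs{P_2}\abs{P_3}.
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is an integer and that the $P_i$ are disjoint. For any subsets $P_i'\subset P_i$ of size $s$, Erd\H{o}s's theorem gives $\abs{H\cap(P_1'\times P_2'\times P_3')}\ll_n s^{3-1/n^2}$. The average of the left-hand side over all choices of the $P_i'$ is $s^3\abs{H}/(\abs{P_1}\abs{P_2}\abs{P_3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_count}]
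All implied constants depend at most on $r$, and we may assume that $X$ is large in terms of $r$. Let $n=n(r)$ be as in Theorem~\ref{th_box}, and let $z$ be the least power of $2$ with $z\ge(\log X)^{3n^2}$. We call a prime \emph{large} if it exceeds $z$ and, in the case $K=\C_p$, is different from $p$. The logarithms of the large primes are linearly independent over $\Q$, and hence over $\Qb$ by Theorem~\ref{th_baker}. Prime factors are counted with multiplicity.

We first consider integers with at least three large prime factors. For $z\le2^i\le X$ let $P_i$ be the set of large primes in $(2^i,2^{i+1}]$. By Chebyshev's estimates, $z^{2/3}\le\abs{P_i}\ll2^i/i$. For a positive integer $w$ and indices $i_1,i_2,i_3$, let $H$ be the set of triples $(q_1,q_2,q_3)\in P_{i_1}\times P_{i_2}\times P_{i_3}$ such that $\log(wq_1q_2q_3)$ is $A$-exceptional. Theorem~\ref{th_box} with $x=\log w$ shows that $H$ contains no product of three sets of size $n$. Thus Lemma~\ref{le_erdos} gives
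\[
\abs{H}\ll(\log X)^{-2}\abs{P_{i_1}}\abs{P_{i_2}}\abs{P_{i_3}}.
\]
We sum this over $w\le X/2^{i_1+i_2+i_3}$ and over the indices. The number of exceptional $b\le X$ of this first kind is therefore
\[
\ll\frac{X}{(\log X)^2}\Bigg(\sum_{z\le 2^i\le X}\frac{\abs{P_i}}{2^i}\Bigg)^3\ll\frac{X(\log\log X)^3}{(\log X)^2}.
\]

It remains to show that few integers have at most two large prime factors. Let $B(Y)$ be the number of $b\le Y$ with at most two prime factors exceeding $z$. We claim that
\begin{equation}\label{eq_few_factors}
B(Y)\ll\frac{Y(\log\log X)^2}{\log X}\qquad(\sqrt X\le Y\le X).
\end{equation}
Write such an integer as $b=b_1b_2$, where $b_1$ has no prime factor exceeding $z$ and $b_2$ has at most two prime factors. For fixed $b_1\le\sqrt Y$, Landau's estimate for products of two primes shows that there are $\ll Y\log\log X/(b_1\log X)$ choices of $b_2$. The sum of $1/b_1$ is at most $\prod_{q\le z}(1-1/q)^{-1}\ll\log\log X$, where $q$ runs over primes. The integers with $b_1>\sqrt Y$ are handled by Rankin's method. With $\delta=1/\log z$, their number is at most
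\[
Y^{1-\delta/2}\prod_{q\le z}\left(1-q^{\delta-1}\right)^{-1}\le Y\exp\left(-\frac{\log X}{4\log z}\right)(\log z)^{O(1)}\ll\frac{Y}{\log X}.
\]
This proves \eqref{eq_few_factors}.

If $K=\C$, the number of integers up to $X$ with at most two large prime factors is $B(X)$. If $K=\C_p$, it is at most $\sum_{e\ge0}B(X/p^e)$. The terms with $X/p^e<\sqrt X$ contribute at most $2\sqrt X$, and \eqref{eq_few_factors} bounds the others by a geometric series. In both cases we obtain $O(X(\log\log X)^2/\log X)$, uniformly in $p$.
\end{proof}

\section{Quadratic relations between logarithms of integers}\label{sec_relations}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $A=\Qb\lambda$. By Proposition~\ref{pr_count} with $r=1$ it is enough to prove (i) and (ii) when $\log b$ is not $A$-exceptional. Suppose that $\mu:=t\lambda$ and $t\log b$ lie in $\cL$. Then
\[
\mu\log b=\lambda\cdot t\log b\in A\cL.
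\]
Hence $\mu\in D_A(\log b)\subset\Qb\lambda$, and $t$ is algebraic. If moreover $\lambda$ and $t\lambda$ lie in $L$, then they are linearly dependent over $\Q$ by Theorem~\ref{th_baker}, so that $t$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_powers}]
For $t\in\Z_p$ we have $\log(a^t)=t\log a$ and $\log(b^t)=t\log b$. These numbers lie in $L$ if $a^t$ and $b^t$ are algebraic. Since $\log a\ne0$, we can apply Theorem~\ref{th_main}(ii) with $\lambda=\log a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_tuples}]
Let $A_i$ be the span of $\log b_1,\dots,\log b_{i-1}$, so that $A_1=\{0\}$. We apply Proposition~\ref{pr_count} to $b_i$ for each fixed choice of $b_1,\dots,b_{i-1}$. Apart from $O_d(X^d(\log\log X)^2/\log X)$ tuples, there is then no index $i$ for which $\log b_i$ is $A_i$-exceptional. In particular $\log b_i\notin A_i$ for all $i$, so the logarithms are linearly independent.

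For such tuples we argue by induction on $d$, the case $d=1$ being trivial. If $\sum_i\mu_i\log b_i=0$, then $\mu_d\in D_{A_d}(\log b_d)\subset A_d$. So $\mu_d=\sum_{i<d}c_{di}\log b_i$ with algebraic $c_{di}$, and the relation becomes
\[
\sum_{i<d}(\mu_i+c_{di}\log b_d)\log b_i=0.
\]
By induction, $\mu_i+c_{di}\log b_d=\sum_{j<d}c_{ij}\log b_j$ for an antisymmetric matrix $(c_{ij})_{i,j<d}$. It remains to set $c_{id}=-c_{di}$ and $c_{dd}=0$.
\end{proof}

\section{Logarithmic densities of automatic sequences}\label{sec_automatic}

In this section $K=\C$, the base $k\ge2$ is fixed, and $q=1/k$. The \emph{mantissa} of a positive integer $n$ is the unique number of the form $n/k^e$, $e\in\Z$, that lies in $[1,k)$. For a rational number $\rho\in(1,4/3)$ we consider the pairwise disjoint subintervals
\[
I_0=\left[\tfrac32,\tfrac32\rho\right),\qquad I_i=\left[1+q^{2i+1},1+q^{2i}\right)\quad(i\ge1)
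\]
of $[1,2)$. We put $a_\rho(n)=1$ if $n\ge1$ and the mantissa of $n$ lies in one of them, and $a_\rho(n)=0$ otherwise. These sequences are variants of the example in \cite[Section 9.4]{ADM}, and their densities are computed in the same way.

\begin{lemma}\label{le_density}
The sequence $a_\rho$ is $k$-automatic, and the logarithmic density of the letter $1$ equals
\[
\frac{\log P+\log\rho}{\log k},\qquad\text{where}\quad P:=\prod_{i\ge1}\frac{1+q^{2i}}{1+q^{2i+1}}.
\]
\end{lemma}

\begin{proof}
For $i\ge1$ the mantissa of $n$ lies in $I_i$ if and only if the expansion of $n$ starts with the digit $1$, followed by exactly $2i$ zeros and then by a non-zero digit. The union of these conditions defines a regular language. Whether the mantissa lies in $I_0$ is decided by comparing the digits of $n$, padded with zeros, lexicographically with the expansions of the two endpoints. These expansions are eventually periodic, so a finite automaton can do this too.

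For $1\le\alpha<\beta\le k$ we have
\[
\sum_{\alpha k^e\le n<\beta k^e}\frac1n=\log\frac\beta\alpha+O(k^{-e}).
\]
Summing over $e$ shows that the integers with mantissa in $[\alpha,\beta)$ have logarithmic density $\log(\beta/\alpha)/\log k$. The intervals $I_i$ with $i\ge s\ge1$ are all contained in $[1,1+q^{2s})$, and the density belonging to this interval tends to $0$ as $s\to\infty$. Hence the densities belonging to the $I_i$ may be added, which gives the formula.
\end{proof}

\begin{lemma}\label{le_transcendental}
The number $P$ is transcendental.
\end{lemma}

\begin{proof}
Choose $\tau$ in the upper half-plane with $\exp(\pi\sqrt{-1}\,\tau)=q$. Legendre's modular function $\Lambda=\Lambda(\tau)$ and the modular invariant $j(\tau)$ satisfy the classical identities (see \cite[Chapters 3 and 4]{BB})
\[
\Lambda=16q\prod_{i\ge1}\left(\frac{1+q^{2i}}{1+q^{2i-1}}\right)^8=16q\left(\frac{P}{1+q}\right)^8,\qquad j(\tau)=256\,\frac{(1-\Lambda+\Lambda^2)^3}{\Lambda^2(1-\Lambda)^2}.
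\]
Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP} proved that $j(\tau)$ is transcendental whenever $\exp(2\pi\sqrt{-1}\,\tau)$ is algebraic. Here this number is $k^{-2}$, so $P$ cannot be algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_automatic}]
Let $Y$ be the set of numbers $\log(s/(s-1))$, where $s$ runs through the primes $s\ge11$. By considering the largest prime in a relation we see that $Y$ is linearly independent over $\Q$. So it has infinite rank by Theorem~\ref{th_baker}. As $(11/10)^3<4/3$, every element of $Y+Y+Y$ is of the form $\log\rho$ with a rational $\rho\in(1,4/3)$.

We apply Theorem~\ref{th_box} with $A=\Qb\log k$, $x=\log P$ and $Y_1=Y_2=Y_3=Y$. It provides a rational $\rho\in(1,4/3)$ such that $y:=\log P+\log\rho$ is not $A$-exceptional. We claim that $a_\rho$ has the required property. If not, then Lemma~\ref{le_density} gives
\[
\frac{y}{\log k}=\frac{\lambda}{\mu}
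\]
with $\lambda,\mu\in L$ and $\mu\ne0$. Thus $\mu y=\lambda\log k\in A\cL$, and so $\mu\in D_A(y)\subset\Qb\log k$. By Theorem~\ref{th_baker} we even have $\mu=c\log k$ for a non-zero rational number $c$. But then $\log P=\lambda/c-\log\rho$ lies in $L$, which contradicts Lemma~\ref{le_transcendental}.
\end{proof}

\begin{remark}
If one assumes that linearly independent complex logarithms of algebraic numbers are algebraically independent (compare \cite{MathWorld}), then Theorem~\ref{th_box} can be avoided in this section, and all but at most one of the sequences $a_\rho$ are counterexamples. Indeed, suppose that the densities for $\rho\ne\rho'$ are $\lambda/\mu$ and $\lambda'/\mu'$. Then
\[
\mu\mu'\log(\rho/\rho')=(\lambda\mu'-\lambda'\mu)\log k
\]
is an identity in the polynomial ring $\Q[L]$. The rational number $\rho/\rho'\neq1$ lies in $(3/4,4/3)$, so it is not a rational power of $k$. Hence $\log k$ divides $\mu$ or $\mu'$, and we reach the same contradiction as above.
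\end{remark}

\end{document}
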